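\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Hilbert series and weighted projective spaces]
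{Hilbert series and the Laplace spectrum of a weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, weighted projective spaces with pairwise
coprime weights are distinguished by the Laplace spectrum of the metric induced
from the round sphere. This answers a question that Guillemin, Uribe and Wang
had settled in low dimensions and, when the number of weights is not a power of
two, under further conditions on the weights. The proof compares the leading
Laurent coefficients at roots of unity of the Hilbert series of a symplectic
circle quotient, after refining this series by the positions of the eigenvalues
within their clusters. It applies whenever any two weights are equal or
coprime. Moreover, we prove that a weighted projective space with distinct
weights is isospectral to no other weighted projective space, whatever common
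divisors the weights may have.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:Intro}

This paper is concerned with the problem of recovering a linear circle action
from the Laplace spectrum of its orbit space. A vector $A=(a_1,\dots,a_n)$ of
positive integers defines an action of $\Sp^1$ on the unit sphere of $\C^n$, and
the quotient is a Riemannian orbifold, the \emph{weighted projective space}
$X_A$ (see Section \ref{sec:Background}). The question of whether one can hear
the weights $a_j$ goes back to Abreu, Dryden, Freitas and Godinho \cite{ADFG}.
They considered three pairwise coprime weights and K\"ahler metrics, and
recovered the weights from the spectra on functions and on $1$-forms together.
Guillemin, Uribe and Wang \cite{GUW} took up the question for the quotient
metric, for the spectrum on functions alone, and for any number of pairwise
coprime weights. Using the wave trace, they answered it for $n=3$ and showed
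that at most two weight vectors are possible for $n=4$. For larger $n$, they
recovered the sums $a_i+a_j$ under conditions ensuring that certain closed
geodesics are the shortest ones. These sums determine the weights if $n$ is not
a power of two, but need not do so otherwise. The case $n=2$ follows from the
heat invariants of \cite{DGGW}, and Dryden, Guillemin and Sena-Dias \cite{DGS}
recovered distinct prime weights from the asymptotic equivariant spectrum. To
our knowledge, the question has remained open for every $n\ge4$.

Our starting point is the method of Herbig and Seaton \cite{HS}, who tell
quotient spaces apart by extracting Laurent coefficients from Molien's integral
for the Hilbert series of a symplectic circle quotient. We observe that this
very series is a spectral invariant of $X_A$. In \cite{HS} it is expanded at
$x=1$. Here we expand it at the other roots of unity, where its poles record the
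sums of pairs of weights; for lens spaces, the analogous use of poles is due to
Ikeda and Yamamoto \cite{IY}. In order to separate pairs with the same sum, we
refine the Hilbert series by the band invariants of Weinstein, Guillemin and
Colin de Verdi\`ere \cite{Weinstein,Guillemin,CdV}.

The main results are Theorems \ref{thrm:Coprime} and \ref{thrm:Generic}. They
state that, for every $n\ge 2$, \emph{isospectral weighted projective spaces
$X_A$ and $X_{A'}$ have the same weights} in each of the following cases:
\begin{enumerate}
\item in each of $A$ and $A'$, any two weights are equal or coprime;
\item the weights of $A$ are distinct, and $A'$ is arbitrary.
\end{enumerate}
Case (1) contains all pairwise coprime weights, and so answers the question
in the generality in which it is studied in \cite{GUW}. Both cases include
orbifolds with non-isolated singularities, and case (2) covers asymptotically
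all weight vectors.

The difficulty in case (2) is that common divisors of the weights can make
poles of the Hilbert series cancel (see Remark \ref{rem:Cancel}). We circumvent
this with a second Hilbert series, which counts the eigenvalues at the lower
edge of a cluster and which the spectrum determines modulo $2$. The use of
parity to detect invariant eigenfunctions is familiar from surfaces of
revolution, cf. \cite{BH}, and the use of the bottom of a potential well from
semiclassical inverse problems, cf. \cite{GU}. The edge of the cluster is
computed by means of Stieltjes polynomials.

Two problems are left open. We do not treat weight vectors that have both a
repeated weight and two different weights with a common factor; these exist only
for $n\ge4$. Nor do we address the conjecture of \cite{ADFG} on arbitrary
K\"ahler metrics.

The paper is organized as follows. Section \ref{sec:Background} recalls the
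structure of the eigenvalue clusters. In Section \ref{sec:Hilb}, we show that
the Hilbert series and its refinements are spectral invariants, and in Section
\ref{sec:Laurent} we determine their leading terms at roots of unity. Cases (1)
and (2) are treated in Sections \ref{sec:Coprime} and \ref{sec:Generic},
respectively. Section \ref{sec:Remaining} collects consequences and discusses
the remaining weight vectors. The facts we need about Stieltjes polynomials are
given in Appendix \ref{ap:Stieltjes}.


\section{Background}
\label{sec:Background}

By a \emph{weight vector} we mean a vector $A=(a_1,\dots,a_n)$ of positive
integers with $n\ge2$ and $\gcd(a_1,\dots,a_n)=1$. Weight vectors that differ by
a permutation are identified. We write $n(b)$ for the number of times that an
integer $b$ occurs in $A$, and put $P=\sum_j a_j^2$. Objects attached to a second
weight vector $A'$ are primed.

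\begin{definition}
Following \cite{HS}, a weight vector is \emph{generic} if its weights are
distinct, and \emph{degenerate} otherwise. We call it \emph{weakly coprime} if
any two of its weights are equal or coprime.
\end{definition}

The circle acts on the unit sphere $\Sp^{2n-1}\subset\C^n$ by
$\zeta\cdot z=(\zeta^{a_1}z_1,\dots,\zeta^{a_n}z_n)$, as a subgroup of the
diagonal torus $\T^n$. We give $X_A=\Sp^{2n-1}/\Sp^1$ the quotient metric. Its
\emph{spectrum} is that of its Laplace--Beltrami operator on functions, counted
with multiplicity. Let $\Delta\ge0$ be the Laplacian of the sphere, $\calH_k$ the
space of spherical harmonics of degree $k$, and $\calN$ the operator that equals
$k$ on $\calH_k$, so that $\Delta=\calN(\calN+2n-2)$. We set
\[
    u=\sum_j a_j^2|z_j|^2,\qquad w=\sum_j a_j^4|z_j|^2,\qquad
    v=\frac{5w}{4u^2}-\frac{P}{u}.
\]

\begin{lemma}
\label{lem:Schroedinger}
The Laplacian of $X_A$ is unitarily equivalent to the restriction of
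$L=\Delta+v+n-\frac54$ to $L^2(\Sp^{2n-1})^{\Sp^1}$.
\end{lemma}
\begin{proof}
Principal orbits have length $2\pi\sqrt u$. Up to a common constant, the squared
norm and the Dirichlet integral of a function $g$ on $X_A$ are therefore the
integrals of $g^2u^{-1/2}$ and $|\nabla g|^2u^{-1/2}$ over the sphere.
Substituting $g=u^{1/4}h$ and integrating by parts turns them into $\int h^2$
and $\int(|\nabla h|^2+qh^2)$, where
\[
    q=\frac14\Delta\log u+\frac1{16}|\nabla\log u|^2
     =\frac{\Delta u}{4u}+\frac{5|\nabla u|^2}{16u^2}.
\]
As $\Delta u=4nu-4P$ and $|\nabla u|^2=4(w-u^2)$, we have $q=v+n-\frac54$.
\end{proof}

For a great circle $\gamma$, let $F(\gamma)$ be the mean value of $v$ on $\gamma$.
We regard $F$ also as a function on the unit cosphere bundle. Let $U$ and $W$ be
the matrices of the quadratic forms $u$ and $w$ in an orthonormal basis of the
plane of $\gamma$. The mean value of $1/u$ is $(\det U)^{-1/2}$, and
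differentiating this identity in the direction $W$ gives the mean value of
$w/u^2$. Hence
\begin{equation}
\label{eq:F}
    F(\gamma)=\frac{\frac58\tr(U^{-1}W)-P}{\sqrt{\det U}}.
\end{equation}

Let $\Psi^j$ denote the classical pseudodifferential operators of order $j$ on
the sphere, and put $\lambda_k=k(k+2n-2)+n-\frac54$. We use the averaging method
of \cite{Weinstein,Guillemin} in the following form, and recall the construction
in order to exhibit its equivariance.

\begin{proposition}
\label{prop:Average}
There is a self-adjoint $Q\in\Psi^0$ with principal symbol $F$, commuting with
$\Delta$ and $\T^n$, with the following property. Let $K$ be $\Sp^1$ or $\T^n$.
For large $k$, the eigenvalues of $L$ on $K$-invariant functions that lie in
$[\lambda_k-k,\lambda_k+k]$ are the numbers $\lambda_k+\mu+O(k^{-\infty})$, where
$\mu$ runs through the eigenvalues of $Q$ on $\calH_k^K$. The error is uniform
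in $\mu$.
\end{proposition}
\begin{proof}
For self-adjoint $B\in\Psi^{-j}$ with $j\ge0$, put
$B_t=e^{it\calN}Be^{-it\calN}$ and
\[
    \overline B=\frac1{2\pi}\int_0^{2\pi}B_t\,dt,\qquad
    Y=\frac1{4\pi}\int_0^{2\pi}t\,(\calN+n-1)^{-1/2}B_t(\calN+n-1)^{-1/2}\,dt.
\]
By Egorov's theorem, $\overline B\in\Psi^{-j}$ has the averaged symbol and
$Y\in\Psi^{-j-1}$. Moreover, $\overline B$ commutes with $\Delta$, and
$i[\Delta,Y]\equiv B-\overline B$ modulo $\Psi^{-j-1}$. Conjugation by $e^{iY}$
thus replaces $B$ by $\overline B$ up to lower order. We start with $B=v$,
iterate, and sum asymptotically. This conjugates $\Delta+v$ to $\Delta+Q+R$ with
$R$ smoothing, and every step can be made to commute with $\T^n$.

If $\Pi$ is the projection onto $\bigoplus_{j<k/2}\calH_j$, then
$\|R-\Pi R\Pi\|=O(k^{-\infty})$. The term $\Pi R\Pi$ affects only eigenvalues far
below $\lambda_k-k$, so the claim follows from the min-max principle.
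\end{proof}

We refer to the eigenvalues in $[\lambda_k-k,\lambda_k+k]$ as the $k$th
\emph{cluster}.


\section{The Hilbert series of a weighted projective space}
\label{sec:Hilb}

Let $h_k=\dim\calH_k^{\Sp^1}$, and let $d\zeta$ be normalized Haar measure. By
Molien's formula,
\begin{equation}
\label{eq:Molien}
    \Hilb_A(x):=\sum_{k\ge0}h_kx^k
    =\int_{\Sp^1}\frac{(1-x^2)\,d\zeta}
        {\prod_{j=1}^n(1-x\zeta^{a_j})(1-x\zeta^{-a_j})},\qquad |x|<1.
\end{equation}
This is the on-shell Hilbert series of \cite{HS}, that is, the Hilbert series of
the symplectic circle quotient obtained by giving the weights mixed signs. For
$f\in C^\infty(\R)$, we define the \emph{refined Hilbert series}
\[
    \Hilb_A^f(x)=\sum_{k\ge0}\tr\big(f(Q)\,\big|\,\calH_k^{\Sp^1}\big)\,x^k.
\]
In this section we establish the following.

\begin{theorem}
\label{thrm:Audible}
If $X_A$ and $X_{A'}$ are isospectral, then $n=n'$ and $\Hilb_A=\Hilb_{A'}$.
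Furthermore, $\Hilb_A^f-\Hilb_{A'}^f$ is bounded on the unit disk for every
$f\in C^\infty(\R)$.
\end{theorem}
\begin{proof}
Weyl's law gives $n=n'$. By Lemma \ref{lem:Schroedinger} and Proposition
\ref{prop:Average}, we have $h_k=h_k'$ for large $k$, and the eigenvalues of $Q$
and $Q'$ on the invariant harmonics of degree $k$ agree up to $O(k^{-\infty})$.
Since $h_k$ grows polynomially, the last assertion follows. We also see that
$\Hilb_A-\Hilb_{A'}$ is a polynomial, so it suffices to show that $\Hilb_A$ is a
rational function vanishing at infinity. Expanding the integrand in Equation
\eqref{eq:Molien} gives, as for lens spaces \cite{LMR},
\[
    \Hilb_A(x)=\frac{\vartheta(x)}{(1-x^2)^{n-1}},\qquad
    \vartheta(x)=\sum_{\mu\in\Z^n\cap A^\perp}x^{|\mu_1|+\dots+|\mu_n|}.
\]
Now $\vartheta(x)/(1-x)$ is the Ehrhart series of the rational polytope
$\{y\in A^\perp:\sum|y_j|\le1\}$, and so is rational of negative degree
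\cite[Section 4.6]{Stanley}. Hence $\deg\vartheta\le0$.
\end{proof}

The invariant quadratic polynomials are spanned by the $z_i\bar z_j$ with
$a_i=a_j$. Therefore $h_2=\sum_b n(b)^2-1$, and we obtain the following.

\begin{corollary}
\label{cor:Mult}
The spectrum of $X_A$ determines $\sum_b n(b)^2$. In particular, it determines
whether $A$ is generic.
\end{corollary}


\section{Laurent expansion at the roots of unity}
\label{sec:Laurent}

Throughout this section, $m\ge3$ is an integer and $\omega=e^{2\pi i/m}$. A
\emph{pair} of $A$ is a set $\{b,c\}$ of two different integers that occur in
$A$. If there is a pair, we let $N$ be the largest sum of a pair. The
\emph{value} of a pair is
\begin{equation}
\label{eq:Value}
    \phi(b,c)=\frac{\frac54(b+c)^2-P}{bc}-\frac{15}4 .
\end{equation}
For $s\in\R$, let $d_A(m,s)$ be the maximum of $n(b)+n(c)-1$ over the pairs with
sum $m$ and value $s$, or $0$ if there is no such pair.

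For $\zeta\in\Sp^1$, define the disjoint sets
$I_\pm(\zeta)=\{j:\zeta^{a_j}=\omega^{\pm1}\}$. We call $\zeta$ \emph{resonant}
if both are nonempty, and then put $d_\zeta=|I_+(\zeta)|+|I_-(\zeta)|-1$. There
are finitely many resonant elements, and inversion permutes them without fixed
points. We will prove the following.

\begin{theorem}
\label{thrm:Poles}
Let $A$ be weakly coprime.
\begin{enumerate}
\item[(i)] The function $\Hilb_A$ has a pole at $\omega$ if and only if $m$
divides the sum of a pair. The order of the pole is then the maximum of
$d_\zeta$ over the resonant $\zeta$. It equals $n-1$ if and only if all weights
are congruent to $\pm a_1$ modulo $m$.
\item[(ii)] Suppose $m>N/2$. Let $f\in C^\infty(\R)$ equal $1$ near $s$ and
vanish near every other value of a pair with sum $m$, and put $d=d_A(m,s)$. As
$\rho\to1^-$, the function $\Hilb_A^f(\rho\omega)$ is bounded if $d=0$, and is
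asymptotic to a nonzero multiple of $(1-\rho)^{-d}$ if $d>0$.
\end{enumerate}
\end{theorem}

The two lemmas below hold for arbitrary weight vectors.

\subsection{Localization}

For $\chi\in C^\infty(\Sp^1)$ with $\chi(\zeta^{-1})=\chi(\zeta)$, put
\[
    T_\chi^f(x)=\sum_{k\ge0}x^k\int_{\Sp^1}\chi(\zeta)
        \tr\big(\zeta f(Q)\,\big|\,\calH_k\big)\,d\zeta .
\]
Then $T_1^f=\Hilb_A^f$, while $T_\chi^1$ is the integral in Equation
\eqref{eq:Molien} with $\chi$ inserted. A great circle is \emph{horizontal} if it
is orthogonal to the $\Sp^1$-orbits. Let $Z_\zeta$ be the set of horizontal unit
speed great circles satisfying $\zeta\cdot\gamma(t)=\gamma(t+2\pi/m)$.

\begin{lemma}
\label{lem:Localize}
If $f$ vanishes near $F(Z_\zeta)$ for every $\zeta\in\supp\chi$, then
$T_\chi^f(\rho\omega)$ is bounded as $\rho\to1^-$. The set $Z_\zeta$ is empty
unless $\zeta$ is resonant. If the weights indexed by $I_+(\zeta)$ all equal $b$
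and those indexed by $I_-(\zeta)$ all equal $c$, then $F=\phi(b,c)$ on $Z_\zeta$.
\end{lemma}
\begin{proof}
The first assertion is the wave front calculation of \cite{DG} and
\cite[Section 2]{GUW} with two cutoffs inserted. The operator $f(Q)$ lies in
$\Psi^0$, and its wave front set is contained in $F^{-1}(\supp f)$, cf.
\cite{Strichartz}. The wave front set of the distribution
$\tr(e^{it\calN}\zeta f(Q))$ on $\R\times\Sp^1$ arises from those covectors in this
set at which $\zeta^{\pm1}$ agrees with the geodesic flow at time $t$. The
variable dual to $\zeta$ is the pairing of the covector with the generator of
the action. After integration against $\chi$, only horizontal covectors
contribute. By hypothesis there are none at $t=2\pi/m$, so the resulting
distribution in $t$ is smooth near this point. Its Poisson integral
$T_\chi^f(\rho e^{it})$ is therefore bounded at $t=2\pi/m$.

Write $\gamma_j(t)=p_je^{it}+q_je^{-it}$. If $\gamma\in Z_\zeta$, then $p_j=0$ for
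$j\notin I_+(\zeta)$ and $q_j=0$ for $j\notin I_-(\zeta)$, and horizontality reads
$\sum a_j|p_j|^2=\sum a_j|q_j|^2$. So $\zeta$ is resonant. Under the last
hypothesis, $\sum|p_j|^2=c/(b+c)$ and $\sum|q_j|^2=b/(b+c)$. Thus $u=bc$ and
$w=bc(b^2-bc+c^2)$ along $\gamma$, and $v=\phi(b,c)$ there.
\end{proof}

\subsection{The leading coefficient}

For resonant $\zeta$, choose $\chi_\zeta=\chi_{\zeta^{-1}}$ as above, equal to $1$
near $\zeta^{\pm1}$ and supported in a small neighborhood of these two points.

\begin{lemma}
\label{lem:Leading}
Let $\zeta$ be resonant, and write $d=d_\zeta$ and $I_\pm=I_\pm(\zeta)$. Then
$(1-\rho)^dT^1_{\chi_\zeta}(\rho\omega)$ tends to $2C_\zeta$ as $\rho\to1^-$, where
\begin{equation}
\label{eq:Leading}
    C_\zeta=\frac{\Lambda_\zeta}{(1-\omega^2)^{d}\,\omega^{n-d-1}
        \prod\limits_{l\notin I_+\cup I_-}2(\Real\omega-\Real\zeta^{a_l})}
\end{equation}
and $\Lambda_\zeta>0$. If $I_+$ indexes $p$ weights equal to $b$ and $I_-$ indexes
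$q$ weights equal to $c$, then
\begin{equation}
\label{eq:Lambda}
    \Lambda_\zeta=\binom{p+q-2}{p-1}\frac{b^{q-1}c^{p-1}}{(b+c)^{p+q-1}}.
\end{equation}
\end{lemma}
\begin{proof}
The points $\zeta$ and $\zeta^{-1}$ contribute equally. Put $\epsilon=1-\rho$, and
write the variable of integration near $\zeta$ as $\zeta e^{i\epsilon t}$. For
$j\in I_\pm$, one of the two factors belonging to $j$ in Equation
\eqref{eq:Molien} is asymptotic to $\epsilon(1\pm ia_jt)$, and the other tends to
$1-\omega^2$. For each remaining index $l$, the product of the two factors tends
to $2\omega(\Real\omega-\Real\zeta^{a_l})\ne0$. The $d+1\ge2$ small factors are
bounded below in modulus by a constant multiple of $\epsilon(1+|t|)$. Dominated
convergence gives Equation \eqref{eq:Leading} with
\[
    \Lambda_\zeta=\frac1{2\pi}\int_\R
    \frac{dt}{\prod_{j\in I_+}(1+ia_jt)\prod_{j\in I_-}(1-ia_jt)}
    =\int_0^\infty g_+(y)g_-(y)\,dy>0.
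\]
Here we used Plancherel's theorem, and $g_\pm$ is the convolution of the densities
$a_j^{-1}e^{-y/a_j}$ on $(0,\infty)$ for $j\in I_\pm$. In the special case,
$g_+(y)=y^{p-1}e^{-y/b}/((p-1)!\,b^p)$ and similarly for $g_-$, which yields
Equation \eqref{eq:Lambda}.
\end{proof}

\subsection{Proof of Theorem \ref{thrm:Poles}}

The function $1-\sum\chi_\zeta$ vanishes near the resonant elements, so Lemma
\ref{lem:Localize} gives
\begin{equation}
\label{eq:Split}
    \Hilb_A^f(\rho\omega)=\sum_{\{\zeta,\zeta^{-1}\}\text{ resonant}}
    T_{\chi_\zeta}^f(\rho\omega)+O(1).
\end{equation}
Let $\zeta$ be resonant, $j\in I_+(\zeta)$ and $l\in I_-(\zeta)$. Then $a_j\ne a_l$,
so these weights are coprime. It follows that $\zeta$ is a primitive $m$th root
of unity and that $m$ divides $a_j+a_l$. Conversely, if $m$ divides the sum of a
pair $\{b,c\}$, then $b$ is a unit modulo $m$, and the unique $m$th root of unity
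with $\zeta^b=\omega$ is resonant.

Among the $m$th roots of unity, only $1$ has a larger real part than
$\omega^{\pm1}$. Hence a factor $\Real\omega-\Real\zeta^{a_l}$ in Equation
\eqref{eq:Leading} is negative exactly when $m$ divides $a_l$, a condition that
does not involve $\zeta$. Consequently, \emph{all coefficients $C_\zeta$ with the
same $d_\zeta$ have the same argument}, and they cannot cancel. Taking $f=1$ in
Equation \eqref{eq:Split} proves (i).

If $m>N/2$, then every pair whose sum is divisible by $m$ has sum $m$. So the
resonant sets $\{\zeta,\zeta^{-1}\}$ correspond bijectively to the pairs $\{b,c\}$
with sum $m$, and $I_\pm(\zeta)$ index all occurrences of $b$ and of $c$. The
function $f$ is constant near $\phi(b,c)$. Applying Lemma \ref{lem:Localize} to
$f-f(\phi(b,c))$ yields
\[
    T^f_{\chi_\zeta}(\rho\omega)=f(\phi(b,c))\,T^1_{\chi_\zeta}(\rho\omega)+O(1).
\]
Assertion (ii) now follows from Lemma \ref{lem:Leading} and the absence of
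cancellation. \qed


\section{The weakly coprime case}
\label{sec:Coprime}

We now use the results of Section \ref{sec:Laurent} to recover the weights.

\begin{theorem}
\label{thrm:Coprime}
Let $A$ and $A'$ be weakly coprime weight vectors. If $X_A$ and $X_{A'}$ are
isospectral, then $A=A'$.
\end{theorem}

Let $b_1>\dots>b_r$ be the different integers occurring in $A$. By Theorem
\ref{thrm:Poles}(i), we have $r=1$, i.e. $A=(1,\dots,1)$, if and only if no
$e^{2\pi i/m}$ with $m\ge3$ is a pole of $\Hilb_A$. So we may assume $r,r'\ge2$.
Then $N=b_1+b_2$ is the largest $m$ for which $e^{2\pi i/m}$ is a pole, whence
$N=N'$ by Theorem \ref{thrm:Audible}. Likewise, the set $\Sigma$ of sums of pairs
that exceed $N/2$ is the same for $A$ and $A'$, and Theorem \ref{thrm:Poles}(ii)
gives
\begin{equation}
\label{eq:Data}
    d_A(m,s)=d_{A'}(m,s)\qquad\text{for all $m>N/2$, $m\ge 3$, and $s\in\R$.}
\end{equation}
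Since $\Sigma$ contains $b_1+b_l$ for every $l\ge2$, we have $r=2$ if and only if
$\Sigma=\{N\}$. We first treat the case $r,r'\ge3$.

\subsection{The largest weight}

We claim that $b_1=b_1'$. Suppose to the contrary that $y:=b_1'>b_1$, and note that
$y<N<2b_1$. The two largest elements of $\Sigma$ are
\[
    b_1+b_2=y+b_2'\qquad\text{and}\qquad b_1+b_3=y+b_3',
\]
and each is the sum of only one pair of $A$ and one pair of $A'$. In particular,
$b_2'+b_3'<b_2+b_3$. Put $\epsilon=P'-P$ and
\[
    \Theta(b,c)=\Big(\tfrac54(b+c)^2-P\Big)(y-b)(y-c)-\epsilon\, bc .
\]
Suppose a pair $\{b,c\}$ of $A$ has the same sum and the same value as a pair of
$A'$ containing $y$. Since $bc-y(b+c-y)=(y-b)(y-c)$, Equation \eqref{eq:Value}
shows that $\Theta(b,c)=0$. By Equation \eqref{eq:Data}, we thus have
$\Theta(b_1,b_2)=\Theta(b_1,b_3)=0$.

Assume first that $\Sigma$ has a third largest element $m$. In $A$, it can only be
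the sum of $\{b_1,b_4\}$ or $\{b_2,b_3\}$. Hence $m\ge b_2+b_3>b_2'+b_3'$, so that
$m=y+b_4'$. By Equation \eqref{eq:Data}, either $\Theta(b_1,b_4)=0$ or
$\Theta(b_2,b_3)=0$. The first alternative is impossible, because
$\Theta(b_1,\cdot)$ is a cubic polynomial whose roots have sum $y-2b_1<0$. Under
the second, we have
\[
    \tfrac54(b+c)^2-P=\epsilon\,\frac{b}{y-b}\cdot\frac{c}{y-c}
\]
for all three pairs taken from $b_1,b_2,b_3$. Subtracting the two equations that
involve $b_i$ gives
\[
    \frac54\Big(1+\frac{b_1+b_2+b_3}{b_i}\Big)
    =\frac{\epsilon y}{(y-b_1)(y-b_2)(y-b_3)},\qquad i=1,2,3.
\]
This is absurd, as the $b_i$ are different.

Assume now that $\Sigma$ has only two elements, so that $r=r'=3$. Put $m=b_2+b_3$
and $\omega=e^{2\pi i/m}$. Then $\omega$ is a pole of $\Hilb_A=\Hilb_{A'}$, so $m$
divides the sum of a pair of $A'$. As $b_2'+b_3'<m$, it divides $b_1+b_2$ or
$b_1+b_3$. All weights of $A$ are then congruent to $\pm b_2$ modulo $m$, and the
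pole has order $n-1$. By Theorem \ref{thrm:Poles}(i), this forces
$b_2'\equiv\pm b_3'\pmod m$, contradicting $0<b_2'-b_3'<b_2'+b_3'<m$. The claim is
proved.

\subsection{The other weights and the multiplicities}

We now have $b_1=b_1'$ and $b_2=b_2'$, and comparing the values of this pair gives
$P=P'$. Let $c$ be an integer with $0<c<b_1$, and put $m=b_1+c$. Unless
$P=\frac54m^2$, a pair with sum $m$ is determined by its value. In that case,
Equation \eqref{eq:Data} shows that $c$ occurs in $A$ if and only if it occurs in
$A'$, and that then $n(b_1)+n(c)=n'(b_1)+n'(c)$.

There is at most one exceptional integer $c_0$ with $0<c_0<b_1$ and
$P=\frac54(b_1+c_0)^2$. Put $\eta=n'(c_0)-n(c_0)$ if it exists, and $\eta=c_0=0$
otherwise. Let $\mathcal C$ be the set of non-exceptional integers $c<b_1$ that
occur in $A$, and let $t=|\mathcal C|$; then $t\ge1$ because $r\ge3$. By symmetry, we
may assume $\delta:=n'(b_1)-n(b_1)\ge0$. We have $n'(c)=n(c)-\delta\ge 1$ for
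$c\in\mathcal C$, and the equations $n=n'$ and $P=P'$ become
\[
    \eta=(t-1)\delta,\qquad
    \delta\Big(b_1^2-\sum_{c\in\mathcal C}c^2+(t-1)c_0^2\Big)=0.
\]
If $\delta>0$, the expression in parentheses vanishes. This excludes $t=1$, so
$t\ge2$ and $\eta\ne0$, and the exceptional integer exists. As $n(c)\ge2$ for
$c\in\mathcal C$, we obtain
\[
    P\ge b_1^2+2\sum_{c\in\mathcal C}c^2\ge3b_1^2+2c_0^2>\tfrac54(b_1+c_0)^2=P,
\]
a contradiction. Hence $\delta=\eta=0$ and $A=A'$.

\subsection{Two different weights}

It remains to consider $r=r'=2$. By Corollary \ref{cor:Mult}, the two
multiplicities $p\ge q$ are the same for $A$ and $A'$. Let $b$ and $c$ be the weights
of $A$ of multiplicities $p$ and $q$, respectively, and put $\tau=b/c$. By Equation
\eqref{eq:Data}, the number
\[
    -\phi(b,c)-\tfrac54=\big(p-\tfrac54\big)\tau+\big(q-\tfrac54\big)\tau^{-1}
\]
is the same for $A'$. If $p=q$, it determines $\{\tau,\tau^{-1}\}$, and if $p>q=1$,
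it is strictly increasing in $\tau$. In both cases $A=A'$.

Suppose that $p>q\ge2$ and $\tau\ne\tau'$. Then
$\tau\tau'=(q-\frac54)/(p-\frac54)$. Comparing the leading Laurent coefficients at
$e^{2\pi i/N}$ by means of Equations \eqref{eq:Leading} and \eqref{eq:Lambda} gives
$b^{q-1}c^{p-1}=b'^{\,q-1}c'^{\,p-1}$. So $b'=be^{2(p-1)\ell}$ and
$c'=ce^{-2(q-1)\ell}$ for some real $\ell\ne0$. The equation $b'-b=c-c'$ then yields
\[
    \tau\tau'=\frac{\sinh^2((q-1)\ell)}{\sinh^2((p-1)\ell)}
    <\frac{(q-1)^2}{(p-1)^2}<\frac{q-\frac54}{p-\frac54},
\]
where the last inequality holds because $y^2/(y-\frac14)$ increases for $y\ge1$.
This contradiction completes the proof of Theorem \ref{thrm:Coprime}. \qed


\section{The generic case}
\label{sec:Generic}

This section is devoted to the following theorem, which requires no condition on
common divisors.

\begin{theorem}
\label{thrm:Generic}
Let $A$ be a generic weight vector and $A'$ any weight vector. If $X_A$ and
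$X_{A'}$ are isospectral, then $A=A'$.
\end{theorem}

The case $n=2$ is contained in Theorem \ref{thrm:Coprime}, so we assume $n\ge3$
and $a_1<\dots<a_n$. Put $\alpha_j=a_j^2$ and $\beta_j=1/\alpha_j$, and define
\[
    D=P-\tfrac58(\alpha_1+\alpha_2),\qquad F_0=-\frac{D}{a_1a_2},\qquad
    \nu_l=\frac{(D+\frac54\alpha_l)\sqrt{(\alpha_l-\alpha_1)(\alpha_l-\alpha_2)}}
        {\alpha_1\alpha_2}
\]
for $3\le l\le n$. Note that $D>0$ and $0<\nu_3<\dots<\nu_n$. Define
$0=E_0<E_1\le E_2\le\cdots$ by
\begin{equation}
\label{eq:Edge}
    \sum_{j\ge0}x^{E_j}=\prod_{l=3}^n\frac1{1-x^{\nu_l}}.
\end{equation}
This is the Hilbert series of a polynomial ring with generators of real degrees
$\nu_l$. It describes the lower edge of the spectrum of $Q$ on
$V_m:=\calH_{2m}^{\T^n}$.

\begin{proposition}
\label{prop:Edge}
There is a constant $c$ such that, for each fixed $j\ge0$, the $j$th smallest
eigenvalue of $Q$ on $V_m$ (counting from zero) is $F_0+(c+E_j)/m+o(1/m)$ as
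$m\to\infty$.
\end{proposition}

We first prove this for an explicit operator with the same principal symbol as $Q$.

\subsection{A model operator}

Let $c_1,\dots,c_{2n}$ be the coefficients of $u$ in real coordinates, so that each
$\alpha_j$ occurs twice. Let $Y_{pq}$ be the infinitesimal rotation of the $(p,q)$
coordinate plane, and put
\[
    B_0=-\sum_{p<q}c_pc_q\,Y_{pq}^2,\qquad
    B_1=-\sum_{p<q}c_pc_q(c_p+c_q)\,Y_{pq}^2 .
\]
These operators commute with $\Delta$ and $\T^n$, and $B_0\ge\alpha_1^2\Delta$ is
elliptic. On the unit cosphere bundle, the symbol of $-Y_{pq}^2$ is the square of a
Pl\"ucker coordinate of the plane of the great circle. Applying the Cauchy--Binet
formula to $\det(U+\epsilon W)$ shows that the symbols of $B_0$ and $B_1$ are
$\det U$ and $\det U\cdot\tr(U^{-1}W)$. Let $Q_0$ be the self-adjoint part of
\[
    \big(\tfrac58B_1B_0^{-3/2}-PB_0^{-1/2}\big)\Delta^{1/2},
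\]
taken to be zero on the constants. By \cite{Seeley} and Equation \eqref{eq:F},
$Q_0$ lies in $\Psi^0$ and has principal symbol $F$. It commutes with $\Delta$ and
$\T^n$.

For $\theta=(\theta_{ij})_{i<j}$ with $\theta_{ij}\ge0$ and $\sum\theta_{ij}=1$, put
\[
    G(\theta)=\left(\frac58\cdot
    \frac{\sum\alpha_i\alpha_j(\alpha_i+\alpha_j)\theta_{ij}}
         {\sum\alpha_i\alpha_j\theta_{ij}}-P\right)
    \Big(\sum\alpha_i\alpha_j\theta_{ij}\Big)^{-1/2}.
\]
The first factor is at least $-D$, and $\alpha_i\alpha_j>\alpha_1\alpha_2$ for
$(i,j)\ne(1,2)$. Hence there is a constant $c_*>0$ with
\begin{equation}
\label{eq:Coercive}
    G(\theta)\ge F_0+c_*(1-\theta_{12}).
\end{equation}

Let $\Omega_{ij}=-\frac14\sum Y_{pq}^2\ge0$, where the sum is over the four planes
joining the $i$th and $j$th complex coordinates, and set
\[
    \calL(t)=\sum_{i<j}\frac{\Omega_{ij}}{(t-\beta_i)(t-\beta_j)}.
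\]
On $V_m$, we have $B_0=4\calL(0)$, $B_1=4\calL'(0)$ and
$\sum\Omega_{ij}=\Delta/4=M:=m(m+n-1)$.

By Proposition \ref{prop:Stieltjes}, $V_m$ has an orthonormal basis indexed by the
tuples $(N_2,\dots,N_n)$ of nonnegative integers with sum $m$. To each basis vector
$\psi$ there belong distinct \emph{zeros} $\xi_1,\dots,\xi_m$, of which $N_l$ lie in
$(\beta_l,\beta_{l-1})$, such that
\begin{equation}
\label{eq:Bethe}
    \sum_{r\ne s}\frac2{\xi_s-\xi_r}+\sum_{j=1}^n\frac1{\xi_s-\beta_j}=0,
    \qquad s=1,\dots,m.
\end{equation}
Moreover, $\calL(t)\psi=\Phi(t)\psi$, where
\begin{equation}
\label{eq:Riccati}
    \Phi=S^2+S'+S\sum_{j}\frac1{t-\beta_j},\qquad S(t)=\sum_s\frac1{t-\xi_s}.
\end{equation}
Thus $\psi$ is an eigenvector of $Q_0$ with eigenvalue
\begin{equation}
\label{eq:ModelEigenvalue}
    \Big(\frac58\cdot\frac{\Phi'(0)}{\Phi(0)}-P\Big)\sqrt{\frac M{\Phi(0)}}=G(\theta),
    \qquad \theta_{ij}=\frac{\langle\Omega_{ij}\psi,\psi\rangle}{M}.
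\end{equation}
The function $\Phi$ has at most simple poles at the $\beta_j$, with residues
$\kappa_j=S(\beta_j)$, has no other poles, and is asymptotic to $M/t^2$ at infinity.
Therefore
\begin{equation}
\label{eq:Phi}
    \Phi(t)=\frac{M}{(t-\beta_1)(t-\beta_2)}
    \Big(1+\sum_{l\ge3}\frac{\epsilon_l}{1-\alpha_lt}\Big),\qquad
    \epsilon_l=-\frac{\kappa_l\alpha_l(\beta_1-\beta_l)(\beta_2-\beta_l)}{M}.
\end{equation}

\begin{lemma}
\label{lem:Model}
Proposition \ref{prop:Edge} holds for $Q_0$ in place of $Q$, with
$c=\frac12\sum_l\nu_l$.
\end{lemma}
\begin{proof}
Call the zeros in $(\beta_2,\beta_1)$ \emph{major} and the others \emph{minor}. We
begin with an observation. Consider a sequence of basis vectors with $m\to\infty$
and $\kappa_l=O(m)$ for all $l\ge3$. For fixed $t>\beta_1$, we have $S(t)>0$, and both
$S(t)$ and $S'(t)$ are $O(m)$. Equations \eqref{eq:Riccati} and \eqref{eq:Phi} then
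give
\[
    S(t)/m\longrightarrow\big((t-\beta_1)(t-\beta_2)\big)^{-1/2}.
\]
The limit is the Stieltjes transform of the arcsine distribution on
$[\beta_2,\beta_1]$. So the normalized counting measures of the zeros converge weakly
to this distribution.

\emph{Step 1: eigenvalues of the form $F_0+O(1/m)$ have $O(1)$ minor zeros.} For a
sequence of such eigenvalues, Equation \eqref{eq:Coercive} gives
$1-\theta_{12}=O(1/m)$. As
$\Phi(t)=M\sum\theta_{ij}(t-\beta_i)^{-1}(t-\beta_j)^{-1}$, it follows that
$\kappa_l=O(m)$ for $l\ge3$. By the observation, $N_2/m\to1$. Now sum Equation
\eqref{eq:Bethe} over the minor zeros. The terms involving two minor zeros cancel,
and discarding positive terms gives
\[
    -\sum_{l\ge3}\kappa_l
    \ \ge\ \sum_{s\text{ minor}}\ \sum_{l\ge3}\frac1{\xi_s-\beta_l}
    \ \ge\ \sum_{s\text{ minor}}\ \sum_{r\text{ major}}\frac2{\xi_r-\xi_s}
    \ \ge\ \frac{2N_2(m-N_2)}{\beta_1}.
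\]
Hence $m-N_2=O(1)$.

\emph{Step 2: the eigenvalue for fixed $N_3,\dots,N_n$.} For $l\ge3$, the zeros in
$(\beta_l,\beta_{l-1})$ tend to $\beta_l$. Otherwise, pass to a subsequence along
which all minor zeros converge and some zero in this interval tends to $\xi>\beta_l$.
Sum Equation \eqref{eq:Bethe} over the zeros in the interval that tend to $\xi$. Their
mutual terms cancel. The points to their left are bounded in number and stay at a
positive distance, so they contribute $O(1)$. All remaining terms are negative, and
the major zeros contribute at most $-2N_2/\beta_1$. This is impossible for large $m$.

Next, sum Equation \eqref{eq:Bethe} over the $N_l$ zeros in $(\beta_l,\beta_{l-1})$.
By what we have just shown, the result is
\[
    \sum_{\xi_s\in(\beta_l,\beta_{l-1})}\frac1{\beta_l-\xi_s}
    =2N_l\sum_{r\text{ major}}\frac1{\beta_l-\xi_r}+o(m).
\]
Therefore
\[
    \kappa_l=(2N_l+1)\sum_{r\text{ major}}\frac1{\beta_l-\xi_r}+o(m)=O(m).
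\]
The observation applies and yields
$\kappa_l/m\to-(2N_l+1)\big((\beta_1-\beta_l)(\beta_2-\beta_l)\big)^{-1/2}$, that is,
\[
    \epsilon_l=\frac{2N_l+1}{m}\cdot
    \frac{\sqrt{(\alpha_l-\alpha_1)(\alpha_l-\alpha_2)}}{a_1a_2}+o(1/m).
\]
By Equation \eqref{eq:Phi}, we have $\Phi(0)=M\alpha_1\alpha_2(1+\sum\epsilon_l)$ and
$\Phi'(0)/\Phi(0)=\alpha_1+\alpha_2+\sum\alpha_l\epsilon_l+O(m^{-2})$. So the eigenvalue
in Equation \eqref{eq:ModelEigenvalue} is
\[
    F_0+\frac1{2a_1a_2}\sum_{l\ge3}\big(D+\tfrac54\alpha_l\big)\epsilon_l+O(m^{-2})
    =F_0+\frac1m\sum_{l\ge3}\big(N_l+\tfrac12\big)\nu_l+o(1/m).
\]
By Step 1, for each $C$ only finitely many tuples $(N_3,\dots,N_n)$ can give eigenvalues
below $F_0+C/m$ for large $m$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Edge}}

Let $\Gamma$ be the set of unit covectors that annihilate the tangent spaces of the
$\T^n$-orbits. On $\Gamma$, the Pl\"ucker coordinates belonging to a single complex
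coordinate vanish. Hence $F=G(\theta)$ there, where $\theta_{ij}$ is the sum of the four
squared Pl\"ucker coordinates joining $i$ and $j$. By Equation \eqref{eq:Coercive},
$F\ge F_0$ on $\Gamma$, and equality requires $\theta_{12}=1$. This means that the plane
of the great circle lies in the first two complex coordinates and projects to a real
line in each of them. These oriented planes form a single $\T^n$-orbit.

The operator $Z=\calN(Q-Q_0)\in\Psi^0$ is self-adjoint and commutes with $\Delta$ and
$\T^n$. Its principal symbol is thus invariant under the geodesic flow and $\T^n$, and
takes a constant value $2c_0$ on $\Gamma_0=\Gamma\cap F^{-1}(F_0)$. We claim that, for
unit vectors $\psi_m\in V_m$,
\begin{equation}
\label{eq:Defect}
    \langle Q_0\psi_m,\psi_m\rangle\to F_0
    \quad\text{implies}\quad
    \langle Z\psi_m,\psi_m\rangle\to2c_0 .
\end{equation}
Indeed, the $\psi_m$ tend weakly to zero. Every subsequence therefore has a further
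subsequence with a microlocal defect measure \cite{Gerard}. This is a probability measure
on the unit cosphere bundle such that, for all $B\in\Psi^0$, the numbers
$\langle B\psi_m,\psi_m\rangle$ tend to the integral of the principal symbol of $B$.
Taking $B=-Y^2(\calN+1)^{-2}$ for the generators $Y$ of $\T^n$ shows that the measure is
supported in $\Gamma$. Taking $B=Q_0$ shows that it is supported in $\Gamma_0$, and taking
$B=Z$ proves the claim.

On $V_m$, we have $Q=Q_0+Z/(2m)$. Fix $j$. By Lemma \ref{lem:Model}, every unit vector in
the span of the first $j+1$ eigenvectors of $Q_0$, or of $Q$, satisfies
$\langle Q_0\psi,\psi\rangle=F_0+O(1/m)$. By \eqref{eq:Defect}, the quadratic forms of $Q$
and $Q_0$ differ by $c_0/m+o(1/m)$ uniformly on these unit vectors. Applying the min-max
principle to both spans shows that the $j$th eigenvalues differ by $c_0/m+o(1/m)$. \qed

\subsection{Proof of Theorem \ref{thrm:Generic}}

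By Corollary \ref{cor:Mult}, $A'$ is generic as well. Each eigenspace of $L$ on
$\Sp^1$-invariant functions is a sum of weight spaces for $\T^n$, and complex conjugation
interchanges the spaces of opposite weights. Hence the multiplicity of an eigenvalue of
$X_A$ is congruent modulo $2$ to its multiplicity on $\T^n$-invariant functions.

By Propositions \ref{prop:Average} and \ref{prop:Edge}, for large $m$ the smallest
$\T^n$-invariant eigenvalue $e_m$ in the cluster of index $2m$ is simple among the
$\T^n$-invariant eigenvalues. It is therefore the smallest eigenvalue of $X_A$ of odd
multiplicity in this cluster. So $e_m=e_m'$, and since $e_m-\lambda_{2m}\to F_0$, we obtain
$F_0=F_0'$.

Let $E>0$ be different from all $E_j$ and $E_j'$. For large $m$, the number of
$\T^n$-invariant eigenvalues in $[e_m,e_m+E/m]$ is $|\{j:E_j<E\}|$, and its parity is the
same for $A$ and $A'$. By Equation \eqref{eq:Edge},
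\begin{equation}
\label{eq:ModTwo}
    \prod_{l=3}^n\frac1{1-x^{\nu_l}}\equiv\prod_{l=3}^n\frac1{1-x^{\nu_l'}}\pmod 2
\end{equation}
as formal series with real exponents. Suppose that $l$ is the first index with
$\nu_l\ne\nu_l'$, say $\nu_l<\nu_l'$. After cancelling the factors with smaller index, the
coefficient of $x^{\nu_l}$ is $1$ on the left and $0$ on the right. Hence $\nu_l=\nu_l'$
for all $l$.

It remains to recover $A$ from $F_0$ and the $\nu_l$. Put $y_j=\alpha_j/(a_1a_2)$ and
$\sigma=y_1+y_2$, so that $y_1y_2=1$ and $y_2$ is an increasing function of $\sigma$. Then
\[
    -F_0=\tfrac38\sigma+\sum_{l\ge3}y_l,\qquad
    \nu_l=\big(\tfrac54y_l-F_0\big)\sqrt{y_l^2-\sigma y_l+1}.
\]
We may assume $\sigma'\ge\sigma$. For fixed $F_0<0$ and $y_l>y_2$, the expression for $\nu_l$
is strictly increasing in $y_l$ and decreasing in $\sigma$. Hence $\nu_l'=\nu_l$ implies
$y_l'\ge y_l$ for $l\ge3$. The first equation now forces $\sigma'=\sigma$ and $y_l'=y_l$. So
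$A$ and $A'$ are proportional, and as both have greatest common divisor $1$, they are equal.
\qed


\section{Consequences and the remaining weight vectors}
\label{sec:Remaining}

We record three special cases of Theorems \ref{thrm:Coprime} and \ref{thrm:Generic}.

\begin{corollary}
\label{cor:Main}
\begin{enumerate}
\item[(i)] In every dimension, two isospectral weighted projective spaces with pairwise
coprime weights have the same weights.
\item[(ii)] If the weights of $A$ are pairwise coprime and greater than $1$, then $X_A$ is
isospectral to no other weighted projective space.
\item[(iii)] The same conclusion holds for every weight vector with $n\le3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Pairwise coprime weight vectors are weakly coprime, and those in (ii) are generic. For (iii),
we may assume by Corollary \ref{cor:Mult} that both weight vectors are degenerate. Each then
involves at most two different integers, and so is weakly coprime.
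\end{proof}

For example, the pairwise coprime vectors $(5,9,11,19)$ and $(3,11,13,17)$ have the same sums
of pairs, namely $14,16,20,24,28,30$, so these sums cannot tell them apart. They also share
$P=588$. The refined Hilbert series separate them at $e^{2\pi i/30}$, where the values of
$\phi+\frac{15}4$ are $537/209$ and $537/221$, respectively.

\begin{remark}
\label{rem:Cancel}
Theorem \ref{thrm:Poles} fails without its hypothesis. For $A=(1,2,6)$ and $\omega=i$, the
resonant elements are the four primitive eighth roots of unity. By Equation
\eqref{eq:Leading}, $C_\zeta$ is proportional to $1/\Real\zeta$, so their contributions
cancel. Thus $\Hilb_A$ is regular at $i$, although $4$ divides $2+6$. The proof of Theorem
\ref{thrm:Generic}, on the other hand, needs the $\nu_l$ to be distinct, because
$(1-x^\nu)^2\equiv1-x^{2\nu}\pmod2$ makes Equation \eqref{eq:ModTwo} ambiguous otherwise.
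\end{remark}

Neither argument applies to a weight vector such as $(1,2,2,6)$, which is degenerate and not
weakly coprime. For fixed $n$, such vectors account for a proportion $O(1/T)$ of the weight
vectors with entries at most $T$. Both obstructions appear to be limitations of the method,
and we expect the following.

\begin{conjecture}
Any two isospectral weighted projective spaces have the same weights.
\end{conjecture}


\appendix

\section{Stieltjes polynomials}
\label{ap:Stieltjes}

We collect here the classical facts used in Section \ref{sec:Generic}. Let
$\beta_1>\dots>\beta_n$ be real numbers, put $y_j=|z_j|^2$ and
$\partial_j=\partial/\partial y_j$, and let $\ell_t=\sum_jy_j/(t-\beta_j)$.

\begin{proposition}
\label{prop:Stieltjes}
For each tuple $(N_2,\dots,N_n)$ of nonnegative integers with sum $m$, there is a unique set
of $m$ distinct points $\xi_s$ that satisfies Equation \eqref{eq:Bethe} and has $N_l$ points in
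$(\beta_l,\beta_{l-1})$. The corresponding polynomials $\psi=\prod_s\ell_{\xi_s}$ form an
orthogonal basis of $V_m$, and $\calL(t)\psi=\Phi(t)\psi$ with $\Phi$ as in Equation
\eqref{eq:Riccati}.
\end{proposition}
\begin{proof}
The first assertion is the theorem of Stieltjes \cite[Section 6.8]{Szego}. The second is proved
in \cite[Section 4]{Volkmer}: the elements of $V_m$, viewed as polynomials in
$|z_1|,\dots,|z_n|$, are the even generalized spherical harmonics of degree $2m$ with all
parameters equal to $\frac12$. The third is the Bethe ansatz for the Gaudin model, cf. \cite{HW},
and we verify it in our normalization.

On $\T^n$-invariant functions, $\Omega_{ij}=-(\partial_i-\partial_j)\,y_iy_j\,(\partial_i-\partial_j)$.
Setting $H(t)=\sum_jy_j\partial_j/(t-\beta_j)$ and comparing coefficients gives
\[
    \calL(t)=H(t)^2+H'(t)+\sum_j\frac1{t-\beta_j}\,H(t)
    -\ell_t\sum_j\frac{y_j\partial_j^2+\partial_j}{t-\beta_j}.
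\]
At a point of the sphere with all $y_j>0$, let $s_2,\dots,s_n$ be the zeros of $t\mapsto\ell_t$,
so that $\ell_t=\prod_i(t-s_i)/\prod_j(t-\beta_j)$. In these coordinates,
$\partial y_j/\partial s_i=y_j/(s_i-\beta_j)$, and $\psi$ is a constant multiple of
$\prod_ih(s_i)$, where $h(t)=\prod_s(t-\xi_s)$. Hence
\[
    \big(\calL(t)\psi\big)\big|_{t=s_i}
    =\frac{\partial^2\psi}{\partial s_i^2}
    +\sum_j\frac1{s_i-\beta_j}\frac{\partial\psi}{\partial s_i}=\Phi(s_i)\psi .
\]
By Equation \eqref{eq:Bethe}, $\Phi$ has no poles at the $\xi_s$. After multiplication by
$\prod_j(t-\beta_j)$, both $\calL(t)\psi$ and $\Phi(t)\psi$ are therefore polynomials in $t$ of
degree at most $n-2$. They agree at the $n-1$ points $s_i$, and so are equal.
\end{proof}


\end{document}
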